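\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathtools,enumitem,tikz-cd}
\usepackage[mathscr]{euscript}
\usepackage[margin=1.3in]{geometry}
\usepackage{hyperref}

\swapnumbers
\newtheorem{thm}[subsubsection]{Theorem}
\newtheorem{lem}[subsubsection]{Lemma}
\newtheorem{prop}[subsubsection]{Proposition}
\newtheorem{cor}[subsubsection]{Corollary}
\newtheorem*{thm*}{Theorem}

\newcommand{\mc}{\mathscr}
\newcommand{\G}{\mc{G}}
\newcommand{\F}{\mc{F}}
\newcommand{\D}{\mc{D}}
\newcommand{\He}{\mc{H}}
\newcommand{\oh}{\mc{O}}
\newcommand{\LG}{\mc{L}G}
\newcommand{\bB}{\mathbf{B}}
\newcommand{\bP}{\mathbf{P}}
\newcommand{\IC}{\mathsf{IndCoh}}
\newcommand{\QC}{\mathsf{QCoh}}
\newcommand{\Vect}{\mathsf{Vect}}
\newcommand{\cat}{\mathsf{DGCat}}
\newcommand{\alg}{\mathsf{Alg}}
\newcommand{\lmod}{\text{-}\mathsf{mod}}
\newcommand{\tw}{\mathbin{\widetilde{\times}}}
\newcommand{\pp}{\mathbin{\square}}
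\newcommand{\wt}{\widetilde}
\newcommand{\bs}{\backslash}
\DeclareMathOperator{\Map}{Map}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator*{\colim}{colim}

\title[A rank two colimit presentation]{A rank two colimit presentation of $\IC(G(K))$ \\ via excision on Schubert varieties}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Tao and Travkin presented $\D$-modules on a simply connected loop group as a monoidal colimit over all standard parahoric subgroups. We extend their theorem to a class of algebras filtered by a Coxeter group, with no recollement hypothesis. This class contains ind-coherent sheaves on loop groups and Kac--Moody groups in every characteristic, and the coherent Hecke categories. For these we prove more: a family of parahorics gives a presentation if and only if it contains those of rank at most two. For $\D$-modules, we show that no parahoric can be left out. Finally, an action of the coherent Hecke category is the same as a compatible collection of rank one actions whose Demazure functors satisfy the braid relations up to unspecified isomorphism.
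\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

This paper shows that a weak action of a loop group on a category can be assembled from weak actions of the parahoric subgroups of rank at most two. Earlier presentations are recalled in~\ref{intro1}, and the main theorem is stated in~\ref{intro2}. In~\ref{intro3} we describe a general result which yields both our presentation and that of Tao and Travkin. In~\ref{intro4} we replace the rank two data by a condition.

\subsection{Earlier colimit presentations} \label{intro1}

Fix an algebraically closed field $k$ of any characteristic. Let $\G$ be either the loop group $\LG$ of a semisimple simply connected $k$-group $G$, or Mathieu's Kac--Moody group ind-scheme~\cite{M2} for an arbitrary generalized Cartan matrix. Let $(W,I)$ be its Coxeter system and $\bB$ its Iwahori or Borel subgroup. A subset $J \subseteq I$ has \emph{finite type} if $W_J$ is finite. It then determines a standard parahoric (or parabolic) subgroup scheme $\bP_J \supseteq \bB$, of \emph{rank} $|J|$.

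By a theorem of Tits~\cite{Ti}, the abstract group $\G(k)$ is the amalgam of the $\bP_J(k)$ of rank at most two. Homotopical versions of this statement, beginning with Kitchloo's~\cite{Ki}, use parahorics of every rank. In particular, for $\G = \LG$ in characteristic zero, Tao and Travkin~\cite[Thm.\ 5.3.1]{TT1} proved that
\begin{equation} \label{tt}
\colim_{J \text{ finite type}} \D(\bP_J) \simeq \D(\G)
\end{equation}
as monoidal DG-categories. In~\cite{TT2} they proved the analogue for Hecke categories, by a method which also gives~\eqref{tt} for Kac--Moody groups. Li, Nadler, Varshavsky and Yun~\cite{LNVY} recently found a short axiomatic proof of the Hecke statement. It covers Betti, \'etale, de Rham and motivic sheaves, as well as disconnected loop groups.

The presentation~\eqref{tt} describes \emph{strong} actions of $\G$ on categories. \emph{Weak} actions are governed by the convolution category $\IC(\G)$ or, in Raskin's renormalized form~\cite[\S 7]{Ra}, by the coherent Hecke category $\IC(\bB \bs \G/\bB)$. These are not covered by the results above. The hyperdescent theorem of~\cite{TT1} sees only geometric points, whereas coherent sheaves see nilpotents. The Hecke categories of~\cite{TT2,LNVY} are glued from their Bruhat strata by recollement, whereas already $\IC(\bB) \to \IC(\bP_J)$ is not fully faithful for $J \neq \emptyset$.

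\subsection{The main theorem} \label{intro2}

A \emph{family} is a nonempty set $\F$ of finite type subsets of $I$ which is closed under taking subsets. Let $\F_\infty$ be the family of all finite type subsets, and $\F_n$ the family of those with at most $n$ elements.

\begin{thm*}[\ref{coh-thm}, \ref{d-thm}]
Let $\F$ be a family. Colimits are taken in monoidal DG-categories.
\begin{enumerate}[label=\textup{(\alph*)}]
\item In any characteristic, each of the functors
\[
\colim_{J \in \F} \IC(\bP_J) \to \IC(\G), \qquad
\colim_{J \in \F} \IC(\bB \bs \bP_J/\bB) \to \IC(\bB \bs \G/\bB)
\]
is an equivalence if and only if $\F \supseteq \F_2$.
\item In characteristic zero, $\colim_{J \in \F} \D(\bP_J) \to \D(\G)$ is an equivalence if and only if $\F = \F_\infty$.
\end{enumerate}
\end{thm*}

So for weak actions, Tits's rank two presentation remains valid at the level of $\infty$-categories.

\subsubsection{Remarks}
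\begin{enumerate}[label=(\arabic*)]
\item The `if' half of (b) is the theorem of Tao and Travkin. To our knowledge the other assertions are new, even when $\G$ is finite-dimensional.
\item In the Hecke case, all the functors involved preserve compact objects. Since ind-completion is symmetric monoidal, conservative and colimit-preserving, (a) also presents $D^b\mathsf{Coh}(\bB \bs \G/\bB)$ as a colimit of small idempotent-complete monoidal DG-categories.
\item Corollary~\ref{red-cor} treats the loop group of any connected reductive $G$ for which the characteristic does not divide $|\pi_1(G_{\mathrm{ad}})|$. In the remaining characteristics, we treat only simply connected groups.
\end{enumerate}

\subsubsection{Outline of the proof}
Let $X_w$ be a Schubert variety and suppose that $ws > w$. The multiplication map $X_w \tw X_s \to X_{ws}$ contracts a family of projective lines, all lying over smaller Schubert varieties. We show that pushforward along this map is a localization, and that its kernel is generated by sheaves of degree $-1$ on these lines. This gives a pushout square of DG-categories, which takes the place of recollement. The rest of the argument is formal and proceeds one Bruhat cell at a time. Rank two suffices because factoring through a localization is a property, so that only pairs of simple reflections have to be compared.

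\subsection{Filtered algebras} \label{intro3}

The formal part concerns an algebra $A$ filtered by the Bruhat order, in an arbitrary presentably monoidal $\infty$-category. We call $A$ \emph{excisive} if it has the pushout squares just mentioned, and \emph{epic} if multiplication by each rank one piece is an epimorphism.

\begin{thm*}[\ref{abs-thm}]
An excisive filtered algebra is the colimit of its pieces $A_J$ for $J \in \F_\infty$. If it is also epic, one can replace $\F_\infty$ by any family containing $\F_2$, and an $A$-module is determined by its restrictions to the pieces of rank at most one.
\end{thm*}

The proof uses the filtration of an induced module from~\cite[\S 2]{LNVY}, where it is described as a special case of forthcoming work of Dhillon, Varshavsky and Yang. See also the account of Varshavsky's cell-by-cell argument in~\cite[1.5]{TT1}. Blow-up squares of Schubert varieties are central to~\cite{TT2} as well. What is new here is the reduction to a single rank one pushout, and the epic case.

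\subsection{Demazure functors} \label{intro4}

Write $\He = \IC(\bB \bs \G/\bB)$ and $\He_s = \IC(\bB \bs \bP_s/\bB)$. On an $\He_s$-module, the structure sheaf of $\bP_s/\bB$ acts by the \emph{Demazure functor} $\mathsf{D}_s$. For a reductive group, Arkhipov and Kanstrup~\cite{AK} used the coherent Hecke category to show that these functors satisfy the braid relations, and to describe equivariant sheaves by `Demazure descent.' We prove a converse to the first statement.

\begin{thm*}[\ref{dem-thm}]
Let $\mc{C}$ be a DG-category with actions of all the $\He_s$ which extend a given action of $\IC(\mathrm{pt}/\bB)$. They extend to an action of $\He$ if and only if the functors $\mathsf{D}_s$ satisfy the braid relations up to isomorphism. In that case the space of extensions is contractible.
\end{thm*}

No isomorphisms have to be chosen, and no compatibilities between them have to be checked.

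\subsection{Notations and conventions} \label{intro5}

We write $\cat$ for the $\infty$-category of presentable $k$-linear stable $\infty$-categories and continuous functors. It is not itself presentable. However, any small diagram in it lies in the presentably symmetric monoidal subcategory of $\kappa$-compactly generated categories for large $\kappa$, so we may apply Section~\ref{s-abs} to it. Modules are left modules unless stated otherwise. Functors between categories of sheaves are derived. A \emph{localization} is a functor with a fully faithful right adjoint. `Generated' means generated under colimits and shifts.

\section{A colimit theorem for filtered algebras} \label{s-abs}

In this section, $(W,I)$ is any Coxeter system with $I$ finite, and $\mc{M}$ is a presentable monoidal $\infty$-category whose product preserves colimits in each variable.

\subsection{Filtered algebras}

\subsubsection{Coxeter combinatorics} \label{cox}
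We use the following standard facts, see~\cite[Ch.\ 2]{BB}. A \emph{lower set} is a downward-closed subset for the Bruhat order. By the subword property, $[e,v] \cdot [e,w] = [e, v * w]$, where $*$ is the Demazure product. Hence a product of lower sets is a lower set. The descent set $D(w) = \{s \in I : ws < w\}$ has finite type. If $J \cap D(w) = \emptyset$, then $w$ is the least element of $wW_J$, and $\ell(wu) = \ell(w) + \ell(u)$ for $u \in W_J$.

For $J$ of finite type, let $w_J$ be the longest element of $W_J$. For any lower set $\Sigma$, the map
\begin{equation} \label{final}
\Sigma \to \Sigma W_J, \qquad v \mapsto v * w_J
\end{equation}
is final, because it has the left adjoint $x \mapsto \min (xW_J)$.

\subsubsection{Definition}
A \emph{filtered algebra} is a lax monoidal functor $w \mapsto A_w$ from the monoidal poset $(W, \le, *)$ to $\mc{M}$.

As $e$ is both the unit and the least element, $A_e$ is an algebra, and the functor lifts to a lax monoidal functor into $A_e$-bimodules~\cite[Cor.\ 3.4.1.7]{HA}. We write $\odot$ for $\otimes_{A_e}$. For a lower set $\Sigma$, put
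\[
A[\Sigma] := \colim_{w \in \Sigma} A_w.
\]
This is a left Kan extension along the monoidal functor $w \mapsto [e,w]$, so it is lax monoidal in $\Sigma$. In particular $A_J := A[W_J]$ and $A := A[W]$ are algebras, and $A[\Sigma W_J]$ is a right $A_J$-module, functorially in $\Sigma$ and $J$. For a family $\F$, we set
\[
A_\F := \colim_{J \in \F} A_J \in \alg(\mc{M}).
\]

\subsubsection{Epimorphisms} \label{epi}
A map $X \to Y$ is an \emph{epimorphism} if $Y \sqcup_X Y \to Y$ is an equivalence. Equivalently, $\Map(Y,T) \to \Map(X,T)$ is an inclusion of connected components for all $T$. Epimorphisms are closed under composition and colimits, and are preserved by colimit-preserving functors. If $f$ and $gf$ are epimorphisms, so is $g$.

In $\cat$, a localization $X \to Y$ is an epimorphism, and $\Map(Y,T)$ consists of the functors $X \to T$ which kill its kernel.

\subsubsection{Definition}
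A filtered algebra is \emph{excisive} if, whenever $s \in I$ and $ws > w$, the square
\begin{equation} \label{exc}
\begin{tikzcd}
A[\,[e,w)\,] \odot A_s \ar[r] \ar[d] & A_w \odot A_s \ar[d] \\
A[\,[e,w) W_s\,] \ar[r] & A_{ws}
\end{tikzcd}
\end{equation}
is a pushout. It is \emph{epic} if $A_w \odot A_s \to A_{w * s}$ is an epimorphism for all $w \in W$ and $s \in I$.

\subsection{The colimit theorem}

\begin{thm} \label{abs-thm}
Let $A$ be an excisive filtered algebra.
\begin{enumerate}[label=\textup{(\roman*)}]
\item The map $A_{\F_\infty} \to A$ is an equivalence.
\item If $A$ is epic, then $A_\F \to A$ is an equivalence for every family $\F \supseteq \F_2$.
\item If $A$ is epic, the restriction functor $A\lmod \to \lim_{J \in \F_1} A_J\lmod$ is fully faithful.
\end{enumerate}
\end{thm}

The proof is given in~\ref{abs-proof}, after four lemmas.

\subsubsection{Cells}
Let $i_w$ denote the map $A[\,[e,w)\,] \to A_w$. The functor $A[-]$ sends a union of two lower sets to a pushout. So if $\Sigma$ and $\Sigma \sqcup \{w\}$ are lower sets, then $A[\Sigma] \to A[\Sigma \sqcup \{w\}]$ is a cobase change of $i_w$. We say that it \emph{attaches} $i_w$.

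The same applies to colimits of $A_v \odot A_x$ over lower sets of $W \times W$. There, adjoining $(w,u)$ attaches the pushout-product
\[
i_w \pp i_u : \ \partial(w,u) := \colim_{(v,x) < (w,u)} A_v \odot A_x \longrightarrow A_w \odot A_u.
\]
Suppose that $\ell(wu) = \ell(w) + \ell(u)$. Then $(v,x) < (w,u)$ implies $v * x < wu$, so multiplication gives a morphism of arrows $i_w \pp i_u \to i_{wu}$.

\begin{lem} \label{cell1}
If $\ell(wu) = \ell(w) + \ell(u)$, then $i_w \pp i_u \to i_{wu}$ is a pushout square.
\end{lem}
\begin{proof}
For $u = e$ it is an equivalence. For $u = s$ we have $[e,ws) = [e,w)W_s \sqcup \{w\}$, and~\eqref{exc} factors as
\[
\begin{tikzcd}
A[\,[e,w)\,] \odot A_s \ar[r] \ar[d] & \partial(w,s) \ar[r] \ar[d] & A_w \odot A_s \ar[d] \\
A[\,[e,w) W_s\,] \ar[r] & A[\,[e,ws)\,] \ar[r] & A_{ws}.
\end{tikzcd}
\]
The left square is a pushout, since its two horizontal maps attach $i_w \pp i_e = i_w$ along compatible maps. The outer rectangle is a pushout by hypothesis, so the right square is one.

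Now induct on the length of the second element. If $\ell(wus) = \ell(w) + \ell(u) + 1$, associativity gives a commutative square of arrows
\[
\begin{tikzcd}
i_w \pp i_u \pp i_s \ar[r] \ar[d] & i_{wu} \pp i_s \ar[d] \\
i_w \pp i_{us} \ar[r] & i_{wus}.
\end{tikzcd}
\]
Pushout-product with a fixed arrow preserves pushout squares. Hence the top, left and right morphisms are pushout squares, and by the pasting law so is the bottom one.
\end{proof}

\begin{lem} \label{cell2}
Let $\Sigma$ and $\Sigma' = \Sigma \sqcup \{w\}$ be lower sets, and let $J$ be a finite type subset with $J \cap D(w) = \emptyset$. Then the following square of right $A_J$-modules is a pushout:
\[
\begin{tikzcd}
A[\Sigma] \odot A_J \ar[r] \ar[d] & A[\Sigma'] \odot A_J \ar[d] \\
A[\Sigma W_J] \ar[r] & A[\Sigma' W_J].
\end{tikzcd}
\]
\end{lem}
\begin{proof}
Since $w$ is the least element of $wW_J$, we have $\Sigma' W_J = \Sigma W_J \sqcup wW_J$. For a lower set $\Lambda \subseteq W_J$, the sets
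\[
(\Sigma \times W_J) \cup (\Sigma' \times \Lambda) \subseteq W \times W
\qquad \text{and} \qquad
\Sigma W_J \cup \Sigma' \Lambda = \Sigma W_J \sqcup w\Lambda \subseteq W
\]
are lower sets, and $*$ maps the first to the second. Let $\Lambda$ grow from $\emptyset$ to $W_J$ one element at a time. This factors the square horizontally. Adjoining $u$ attaches $i_w \pp i_u$ in the top row and $i_{wu}$ in the bottom row, so each factor is a pushout by Lemma~\ref{cell1}.
\end{proof}

\subsubsection{The induced module} \label{ind}
We follow~\cite[\S 2]{LNVY}. Let $\F$ be a family and $C$ an $A_\F$-module. For a lower set $\Sigma$ and $J \in \F$, put
\[
E(\Sigma, J) := A[\Sigma W_J] \otimes_{A_J} C, \qquad Q(\Sigma) := \colim_{J \in \F} E(\Sigma, J).
\]
The poset $\F$ is contractible, so $Q(\{e\}) \simeq C$. For the same reason $A_\F\lmod \simeq \lim_{J \in \F} A_J\lmod$, by~\cite[Cor.\ 4.8.5.13]{HA}. Comparing mapping spaces, we get $\colim_J A_\F \otimes_{A_J} C \simeq C$, and hence
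\begin{equation} \label{induced}
Q(W) = \colim_{J \in \F} A \otimes_{A_J} C \simeq A \otimes_{A_\F} C.
\end{equation}
Under these identifications, $Q(\{e\}) \to Q(W)$ is the unit map $C \to A \otimes_{A_\F} C$.

Now fix nonempty lower sets $\Sigma$ and $\Sigma' = \Sigma \sqcup \{w\}$. Put $D = D(w)$, which is nonempty, and
\[
R_J := Q(\Sigma) \sqcup_{E(\Sigma, J)} E(\Sigma', J) \qquad (J \in \F).
\]

\begin{lem} \label{step}
The map $Q(\Sigma) \to R_J$ is an equivalence if $J \cap D \neq \emptyset$, and
\[
Q(\Sigma') \simeq \colim_{J \in \F,\ J \subseteq D} R_J.
\]
\end{lem}
\begin{proof}
If $s \in J \cap D$, then $ws \in \Sigma$, so $\Sigma W_J = \Sigma' W_J$. This gives the first claim. If $J \cap D = \emptyset$, applying $- \otimes_{A_J} C$ to Lemma~\ref{cell2} shows that $R_\emptyset \to R_J$ is an equivalence. In both cases $R_{J \cap D} \to R_J$ is an equivalence.

Since $\F$ is contractible, $\colim_{J \in \F} R_J \simeq Q(\Sigma) \sqcup_{Q(\Sigma)} Q(\Sigma') \simeq Q(\Sigma')$. The map $J \mapsto J \cap D$ from $\F$ to $\{J \in \F : J \subseteq D\}$ is right adjoint to the inclusion, hence final. The second claim follows.
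\end{proof}

\begin{lem} \label{step-epi}
If $A$ is epic, then $E(\Sigma, \emptyset) \to E(\Sigma, J)$ is an epimorphism for every lower set $\Sigma$, and $R_\emptyset \to R_J$ is an epimorphism. Consequently, for every $T \in \mc{M}$,
\begin{equation} \label{cap}
\Map(Q(\Sigma'), T) = \bigcap_{J \in \F,\ J \subseteq D} \Map(R_J, T) \quad \text{inside } \Map(R_\emptyset, T).
\end{equation}
\end{lem}
\begin{proof}
Choose a reduced word $w_J = s_1 \cdots s_n$. In the sequence
\[
A_v \odot A_{s_1} \odot \cdots \odot A_{s_n} \to A_v \odot A_J \to A_{v * w_J},
\]
the first map and the composite are epimorphisms, so the second map is one. Take the colimit over $v \in \Sigma$ and use~\eqref{final}. This shows that $A[\Sigma] \odot A_J \to A[\Sigma W_J]$ is an epimorphism. Applying $- \otimes_{A_J} C$ gives the first claim. The map $R_\emptyset \to R_J$ is then a colimit of three epimorphisms, and~\eqref{cap} follows from Lemma~\ref{step}.
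\end{proof}

\subsubsection{Proof of Theorem~\ref{abs-thm}} \label{abs-proof}
Enumerate $W$ by increasing length. Then $Q(W)$ is the sequential colimit of $Q$ over the initial segments. So the unit $C \to A \otimes_{A_\F} C$ is an equivalence provided that each step $Q(\Sigma) \to Q(\Sigma')$ is one. For $C = A_\F$, this unit is the map $A_\F \to A$.

(i) The set $D$ belongs to $\F_\infty$, so Lemma~\ref{step} gives $Q(\Sigma') \simeq R_D \simeq Q(\Sigma)$.

(ii) If $\emptyset \neq J \subseteq J' \subseteq D$ with $J' \in \F$, then $R_J \to R_{J'}$ is an equivalence by Lemma~\ref{step}. Every two-element subset of $D$ lies in $\F$, so the nonempty members of $\F$ contained in $D$ form a connected poset. They therefore all define the same subspace in~\eqref{cap}. Hence $Q(\Sigma') \simeq R_{\{s\}} \simeq Q(\Sigma)$ for any $s \in D$.

(iii) Let $C$ be an $A$-module. We must show that the counit $A \otimes_{A_{\F_1}} C \to C$ is an equivalence, or equivalently that its section, the unit, is one. Write $Q_1$ and $Q_2$ for the constructions with $\F_1$ and $\F_2$. By (ii) and induction, we may assume that $C \simeq Q_1(\Sigma) \simeq Q_2(\Sigma)$. Then the two constructions have the same objects $R_J$ for $|J| \le 1$. By the proof of (ii), the subspace $\Map(R_{\{s\}}, T)$ does not depend on $s \in D$. So~\eqref{cap} for $\F_1$ gives $Q_1(\Sigma') \simeq R_{\{s\}} \simeq Q_1(\Sigma)$. \hfill $\square$

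\section{Excision for ind-coherent sheaves} \label{s-coh}

We return to the group $\G$ of~\ref{intro1} and check that the hypotheses of Theorem~\ref{abs-thm} hold for ind-coherent sheaves.

\subsection{Sheaves on Schubert varieties}

\subsubsection{Geometric input} \label{geom}
We use the following facts. For loop groups, see~\cite{Fa} and~\cite[Thms.\ 0.2, 0.3]{PR}. For Kac--Moody groups, see~\cite{M1,M2}, and also~\cite[Ch.\ 7--8]{Ku} in characteristic zero.
\begin{enumerate}[label=(G\arabic*)]
\item The ind-scheme $\G$ is the colimit of the reduced closures $\G_w$ of the double cosets $\bB w \bB$, and $\G_v \cdot \G_w \subseteq \G_{v * w}$. The group $\bP_J = \G_{w_J}$ is an extension of a reductive group by a pro-unipotent one. The map $\G_w \to X_w := \G_w/\bB$ is a Zariski-locally trivial torsor. The variety $X_w$ is projective, and is the union of the cells $C_v = \bB v \bB/\bB$ for $v \le w$.
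\item If $ws > w$, multiplication $\G_w \times^{\bB} X_s \to X_{ws}$ is an isomorphism over $C_w \cup C_{ws}$.
\item Each $X_w$ is normal.
\item For each $s \in I$, some character of $\bB$ defines a line bundle of degree one on $X_s \simeq \mathbb{P}^1$.
\end{enumerate}

\subsubsection{Two sheaf theories}
By a \emph{$\bB$-space} we mean a proper $k$-scheme $Y$ with a $\bB$-action and a $\bB$-equivariant right $\bB$-torsor $\wt{Y} \to Y$. These form a monoidal category under $Y_1 \tw Y_2 := \wt{Y}_1 \times^{\bB} Y_2$. We treat two cases in parallel:
\[
\Phi(Y) := \IC(\wt{Y}) \quad \text{(the group case)}, \qquad \Phi(Y) := \IC(\bB \bs Y) \quad \text{(the Hecke case)}.
\]
Here $\IC$ is the ind-completion of the bounded derived category of coherent sheaves. This makes sense for $\wt{Y}$, whose structure sheaf is locally a filtered colimit of noetherian rings along flat maps. We refer to~\cite[\S\S 6--7]{Ra} and, in arbitrary characteristic, to~\cite{CW}.

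The category $\Phi(Y)$ has a right complete $t$-structure, and its bounded below part agrees with that of $\QC$. We call the objects of its heart \emph{sheaves on $Y$}. Under pushforward, $\Phi$ is a lax monoidal functor. The product $\Phi(Y_1) \otimes \Phi(Y_2) \to \Phi(Y_1 \tw Y_2)$ is the twisted external product in the Hecke case. In the group case it is the external product followed by pushforward along $\wt{Y}_1 \times \wt{Y}_2 \to \wt{Y}_1 \times^{\bB} \wt{Y}_2$.

Thus $A_w := \Phi(X_w)$ is a filtered algebra in $\cat$. Its colimit $A$ is $\IC(\G)$ or $\IC(\bB \bs \G/\bB)$. We write $\kappa_s$ for the ideal sheaf of the point $X_e \subset X_s$.

\begin{lem} \label{kunneth}
For any $\bB$-space $Y$, the functor $\Phi(Y) \odot \Phi(X_s) \to \Phi(Y \tw X_s)$ is an equivalence.
\end{lem}
\begin{proof}
In the group case the functor is $\QC(Y)$-linear, so the claim can be checked on open subsets $U \subseteq Y$ with $\wt{U} \simeq U \times \bB$. The K\"unneth formula $\IC(U) \otimes \IC(S) \simeq \IC(U \times S)$ holds for $S$ of finite type over a perfect field~\cite[App.\ B]{Pr}. Passing to the colimit along flat pullbacks, it holds for $S = \bB$ and $S = \bP_s$. So over $U$ both sides are $\IC(U) \otimes \IC(\bP_s)$.

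In the Hecke case, let $q : Y \tw X_s \to Y$ be the projection and put $\mc{E} = \oh \oplus \kappa_s$. The functor $N \mapsto q^*N \otimes \mc{E}$ has a continuous right adjoint, and its image generates by Beilinson's resolution for the $\mathbb{P}^1$-bundle $q$. The resulting monad is the tensor product with the algebra $\End(\mc{E}) \in \IC(\mathrm{pt}/\bB) = A_e$. So $\Phi(Y \tw X_s)$ is the category of right $\End(\mc{E})$-modules in $\Phi(Y)$. Comparing with the case $Y = X_e$ and using~\cite[Thm.\ 4.8.4.6]{HA} gives the claim.
\end{proof}

\subsection{The excision theorem}

\begin{thm} \label{exc-thm}
In both cases, the filtered algebra $A_w = \Phi(X_w)$ is excisive and epic.
\end{thm}

We will deduce this from a description of the kernel $K(w,s)$ of pushforward along the multiplication map
\[
m : X_w \tw X_s \to X_{w * s}.
\]

\subsubsection{The contracted lines} \label{lines}
Suppose that $zs < z$. Then $\G_z$ is stable under right multiplication by $\bP_s$. So multiplication
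\[
p_z : X_z \tw X_s \to X_z
\]
is a $\mathbb{P}^1$-bundle, with a section $\Delta := X_z \tw X_e$. The first projection identifies $p_z^{-1}(x)$ with the line $x\bP_s/\bB$. For $x \in C_v$, this line meets both $C_v$ and $C_{vs}$. If $z' \le z$ and $z's < z'$, then $p_{z'}$ is the restriction of $p_z$ to $X_{z'}$.

For general $w$, put $y = w * s$. Then $m = p_y \circ i$, where $i : X_w \tw X_s \hookrightarrow X_y \tw X_s$ is a closed embedding. Hence the fibers of $m$ have dimension at most one. Moreover,
\begin{equation} \label{rat}
m_* \oh \simeq \oh.
\end{equation}
Indeed, $R^1 m_* \oh$ is a quotient of $R^1 p_{y*} \oh = 0$. The equality $R^0 m_* \oh = \oh$ is clear if $y = w$, and otherwise follows from (G2) and (G3).

\begin{prop} \label{kernel}
The functor $m_* : \Phi(X_w \tw X_s) \to \Phi(X_{w * s})$ is a localization. Its kernel $K(w,s)$ is generated by the pushforwards of the sheaves $(p_z^* N)(-\Delta)$, where $z \le w$ satisfies $zs < z$ and $N$ is a sheaf on $X_z$.
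\end{prop}

For varieties, the localization property of a map with one-dimensional fibers satisfying~\eqref{rat} is due to Bondal, Kapranov and Schechtman~\cite[Thm.\ 2.14]{BKS}. Step~2 below uses an observation of Bridgeland~\cite[Lem.\ 3.1]{Br}. Efimov~\cite{Ef} proved related results on generating such kernels from the exceptional locus.

\begin{proof}
\emph{Step 1.} Since $m_*$ preserves coherent complexes, its right adjoint $m^!$ is continuous. Since $m_*$ has amplitude $[0,1]$, the functor $m^!$ preserves bounded below objects. Let $M, N$ be coherent complexes on $X_y$, and form $m^*M$ in $\QC$. For $n \gg 0$ we have
\begin{align*}
\Map(M, m_* m^! N) &\simeq \Map(\tau^{\ge -n} m^* M, m^! N) \simeq \Map(m_* \tau^{\ge -n} m^* M, N) \\
&\simeq \Map_{\QC}(m_* m^* M, N) \simeq \Map(M, N).
\end{align*}
The last step uses~\eqref{rat} and the projection formula. Thus the counit $m_* m^! \to \mathrm{Id}$ is invertible on compact objects, hence on all objects. So $m_*$ is a localization.

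\emph{Step 2.} We claim that $K(w,s)$ is generated by the sheaves which it contains. The functor $L(F) := \operatorname{cone}(F \to m^! m_* F)$ is continuous, takes values in $K(w,s)$, and restricts to the shift on $K(w,s)$. So $K(w,s)$ is generated by the $L(F)$ with $F$ coherent. Such an object is bounded below, so it is generated by its cohomology sheaves. Since $R^a m_* = 0$ for $a > 1$, the spectral sequence
\[
R^a m_* H^b(L(F)) \Rightarrow H^{a+b}(m_* L(F)) = 0
\]
degenerates. Hence every $H^b(L(F))$ lies in $K(w,s)$.

\emph{Step 3.} Let $F$ be a sheaf in $K(w,s)$. Then $p_{y*}(i_* F) = 0$, so Beilinson's resolution gives
\[
i_* F \simeq (p_y^* N)(-\Delta), \qquad N := p_{y*}\big((i_* F)(\Delta)\big).
\]
As $p_y$ is faithfully flat, $N$ is a sheaf. If $N$ has a nonzero stalk at (or above) a point $x \in C_v$, then the whole fiber $p_y^{-1}(x)$ lies in $X_w \tw X_s$. By~\ref{lines}, this forces $v * s \le w$. So $N$ is set-theoretically supported on the union of the $X_z$ with $z \le w$ and $zs < z$.

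Let $\mathfrak{a}$ be the product of the ideals of these $X_z$. It is finitely generated, so $N$ is the union of its subsheaves killed by powers of $\mathfrak{a}$. Each of these has a finite filtration in which every subquotient is pushed forward from a single $X_z$. Applying the exact functor $p_y^*(-)(-\Delta)$ shows that $F$ is generated by sheaves of the stated form. Conversely, those sheaves lie in $K(z,s)$, so their pushforwards lie in $K(w,s)$.
\end{proof}

\subsubsection{Proof of Theorem~\ref{exc-thm}}
By Lemma~\ref{kunneth}, the map $A_w \odot A_s \to A_{w * s}$ is $m_*$. It is a localization, so $A$ is epic.

Suppose that $ws > w$, and let $T \in \cat$. By~\eqref{final}, the left vertical map in~\eqref{exc} is the colimit over $v < w$ of the localizations $A_v \odot A_s \to A_{v * s}$. So the functors from the pushout to $T$ are exactly the functors $A_w \odot A_s \to T$ which kill the image of $K(v,s)$ for every $v < w$. These images lie in $K(w,s)$. They generate it by Proposition~\ref{kernel}, because $zs < z$ forces $z \neq w$. Hence the pushout is $A_{ws}$. \hfill $\square$

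\section{Applications}

\subsection{Colimit presentation of \texorpdfstring{$\IC(\G)$}{IndCoh(G)}}

\begin{thm} \label{coh-thm}
Let $A_w = \Phi(X_w)$, in the group case or the Hecke case. Then $A_\F \to A$ is an equivalence if and only if $\F \supseteq \F_2$. Moreover, $A\lmod \to \lim_{J \in \F_1} A_J\lmod$ is fully faithful.
\end{thm}

Everything except the `only if' assertion follows from Theorems~\ref{abs-thm} and~\ref{exc-thm}. For that assertion, we compare $A_\F$ with an amalgam of abstract groups.

\subsubsection{An amalgam} \label{amalgam}
Fix distinct $s,t \in I$. Let $\Gamma_1$, $\Gamma_2$ and $\Gamma_0 = \Gamma_1 \cap \Gamma_2$ be the standard parabolic subgroups of $\G(k)$ of types $I \smallsetminus \{t\}$, $I \smallsetminus \{s\}$ and $I \smallsetminus \{s,t\}$. Put $\Gamma := \Gamma_1 *_{\Gamma_0} \Gamma_2$. The normal form theorem~\cite[I.1.2]{Se} says that a nonempty product of elements taken alternately from $\Gamma_1 \smallsetminus \Gamma_0$ and $\Gamma_2 \smallsetminus \Gamma_0$ does not lie in $\Gamma_0 \subset \Gamma$.

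\begin{lem} \label{closed}
Let $S$ be a finite type $k$-scheme and let $g_1, \ldots, g_n : S \to \G$ be morphisms. Suppose that $g_j(S(k)) \subseteq \Gamma_{\epsilon_j}$ with $\epsilon_j \in \{1,2\}$. Then the set of $x \in S(k)$ for which the product $g_1(x) \cdots g_n(x)$, formed in $\Gamma$, lies in $\Gamma_0$ is closed.
\end{lem}
\begin{proof}
For $n = 1$, this set is the preimage of a finite union of Schubert varieties. Now induct on $n$. If $\epsilon_j = \epsilon_{j+1}$, replace $g_j, g_{j+1}$ by their product. Otherwise, the normal form theorem shows that the set is contained in the union of the closed subsets $S_j := g_j^{-1}(\Gamma_0)$. On $S_j$, we can multiply $g_j$ into a neighboring factor and apply the inductive hypothesis.
\end{proof}

\subsubsection{End of the proof of Theorem~\ref{coh-thm}}
We use the amalgamated product formula recalled in the proof of~\cite[Thm.\ 5.3.1]{TT1}, which holds for any indexing poset. It says that, as a DG-category,
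\[
A_\F \simeq \colim_{c = (J_1, \ldots, J_n)} A_{J_1} \odot \cdots \odot A_{J_n}.
\]
Here $c$ runs over words in $\F$, and a morphism $c \to c'$ is a weakly increasing map $f$ of index sets with $J_j \subseteq J'_{f(j)}$. Put $X_c := (\bP_{J_1}/\bB) \tw \cdots \tw (\bP_{J_n}/\bB)$.

Suppose first that $\{s\} \notin \F$. Then every $X_c$ maps into $Z := \bigcup_{w \in W_{I \smallsetminus \{s\}}} X_w$. Consider the continuous functor $A \to \Vect$ which takes sections of the underlying quasi-coherent complex on $\G$ over the complement of the preimage of $Z$. It kills the image of $A_\F$, but not the structure sheaf of $X_s$. So $A_\F \to A$ is not essentially surjective.

Now suppose that $\F \supseteq \F_1$, but that a finite type pair $\{s,t\}$ is not in $\F$. Each $J \in \F$ omits $s$ or $t$, so there are compatible homomorphisms $\bP_J(k) \to \Gamma$. Let $U_c \subseteq X_c$ be the locus of points $[g_1, \ldots, g_n]$ whose product in $\Gamma$ does not lie in $\Gamma_0$. It is open, by Lemma~\ref{closed} applied to local sections of $\prod_j \bP_{J_j} \to X_c$. For each morphism $c \to c'$, the preimage of $U_{c'}$ is $U_c$. So the functors $\Phi(X_c) \to \Vect$ which take sections of the underlying quasi-coherent complex over $\wt{U}_c$ are compatible with pushforward. They define a functor
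\[
\theta : A_\F \to \Vect.
\]
It kills the image of $A_e$, since $U_c = \emptyset$ for the empty word.

Let $r$ be the order of $st$, and take $c = (s,t,\ldots,s,t)$ of length $2r$. Let $Y \subseteq X_c$ be the fiber over the base point of $\G/\bB$. By Lemma~\ref{kunneth}, $\oh_Y$ defines an object $F \in A_\F$. The image of $F$ in $A$ comes from $A_e$. If $A_\F \to A$ were an equivalence, $F$ itself would come from $A_e$, and $\theta(F)$ would vanish. But for lifts $\dot{s}, \dot{t}$ of $s,t$ to the normalizer of the maximal torus, the point $[\dot{s}, \dot{t}, \ldots, \dot{s}, \dot{t}]$ lies in $Y$, and it lies in $U_c$ by~\ref{amalgam}. So $\theta(F) = R\Gamma(\wt{Y} \cap \wt{U}_c, \oh) \neq 0$. \hfill $\square$

\subsection{The case of \texorpdfstring{$\D$}{D}-modules}

\begin{thm} \label{d-thm}
Assume that $k$ has characteristic zero. Then $\colim_{J \in \F} \D(\bP_J) \to \D(\G)$ is an equivalence if and only if $\F = \F_\infty$.
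\end{thm}
\begin{proof}
Put $A_w = \D(\G_w)$. We first explain how~\eqref{tt} follows from Theorem~\ref{abs-thm}(i). As in~\cite[5.3]{TT1}, we have $A_w \odot A_s \simeq \D(\G_w \times^{\bB} \bP_s)$. By proper descent, $\D(-)$ sends abstract blow-up squares, including closed covers, to pushouts (see~\cite{TT2}). This persists on $\bB$-torsors, by passing to the colimit over finite-dimensional quotients of $\bB$. Hence $A[\Sigma] \simeq \D(\bigcup_{w \in \Sigma} \G_w)$ for finite $\Sigma$, and~\eqref{exc} is a pushout by (G2). So $A$ is excisive.

Conversely, suppose that $A_\F \simeq A$. Taking $C = \Vect$ in~\eqref{induced} gives $\colim_{J \in \F} \D(\G/\bP_J) \simeq \Vect$. Pass to right adjoints and compute the endomorphisms of the dualizing sheaf. This shows that the diagram $J \mapsto \G/\bP_J$ has the de Rham cohomology of a point. The diagram is defined over $\mathbb{Q}$, so we may take $k = \mathbb{C}$. The homology of its homotopy colimit is computed by a spectral sequence of mixed Hodge structures~\cite[\S 8.3]{De} with
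\[
E^2_{a,b} = H_a\big(\F;\ J \mapsto H_b(\G/\bP_J)\big).
\]
The homology of $\G/\bP_J$ has a basis of Schubert classes, indexed by the $w$ with $J \cap D(w) = \emptyset$. So $E^2_{a,b}$ is pure of weight $-b$, and the spectral sequence degenerates.

The transition maps send the class of $w$ to the class of $w$ when the latter is defined, and to zero otherwise. So $w$ contributes to $E^2_{a, 2\ell(w)}$ the summand
\[
H_a\big(\F,\ \{J \in \F : J \cap D(w) \neq \emptyset\}\big).
\]
If $\F \neq \F_\infty$, choose a minimal $D \in \F_\infty \smallsetminus \F$ and take $w = w_D$, so that $D(w) = D$. The map $J \mapsto J \cap D$ is a homotopy equivalence from the displayed subposet to the poset of proper nonempty subsets of $D$, which is a sphere of dimension $|D| - 2$. Thus $E^2_{|D|-1,\, 2\ell(w_D)} \neq 0$, a contradiction.
\end{proof}

\subsection{The braid relations suffice}

We now work in the Hecke case and write $\He$ for $A$. We use $*$ for convolution and for the action on a module. Put $\oh_w := \oh_{X_w} \in \He_w$, and let $\mathsf{D}_s := \oh_s * (-)$. From~\eqref{rat} and $p_{s*}\oh(-\Delta) = 0$ we get
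\begin{equation} \label{dem}
\oh_w * \oh_s \simeq \oh_{w * s}, \qquad \oh_s * \kappa_s \simeq 0.
\end{equation}

\begin{thm} \label{dem-thm}
The functor $\He\lmod \to \lim_{J \in \F_1} \He_J\lmod$ is fully faithful. An object $\mc{C}$ lies in its essential image if and only if, for each finite type pair $\{s,t\}$, there exists an isomorphism
\[
\cdots \mathsf{D}_s \mathsf{D}_t \mathsf{D}_s \simeq \cdots \mathsf{D}_t \mathsf{D}_s \mathsf{D}_t
\]
of endofunctors of $\mc{C}$, where the number of factors on each side is the order of $st$.
\end{thm}

Full faithfulness is part of Theorem~\ref{coh-thm}, and the relations are necessary by~\eqref{dem}. It remains to show that they are sufficient.

\subsubsection{Reduction to rank two}
By Theorem~\ref{coh-thm}, $\He\lmod \simeq \lim_{J \in \F_2} \He_J\lmod$. The pairs are maximal elements of $\F_2$. So to lift $\mc{C}$ to this limit, it is enough to extend the actions of $\He_s$ and $\He_t$ to $\He_{\{s,t\}}$, separately for each finite type pair.

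We therefore restrict the filtered algebra to $W_{\{s,t\}}$, which we rename $W$. Let $w_0$ be its longest element, and put $z := w_0 s$. Then $zt < z$, and $[e,z] = W \smallsetminus \{w_0, w_0 t\}$. We regard characters $\lambda, \mu$ of $\bB$ as objects of $\He_e$.

\begin{lem} \label{gen}
The category $\He_{w_0}$ is generated by the image of $\He_z$ and the line bundles $\lambda * \oh_{w_0} * \mu$.
\end{lem}
\begin{proof}
The image of $\He_z$ generates the objects supported on $X_z$. The quotient by these is $\IC(\bB \bs V)$, where $V = C_{w_0} \cup C_{w_0 t}$. An equivariant coherent sheaf on a cell is a representation of a connected pro-solvable subgroup of $\bB$ containing the maximal torus. So it is an iterated extension of sheaves $\lambda * \oh$. Since $C_{w_0 t}$ is a divisor in the smooth variety $V$, it follows that $\IC(\bB \bs V)$ is generated by the line bundles $\lambda * \oh_V$ and $\lambda * \oh_V(-C_{w_0 t})$.

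Now $V$ is a $\mathbb{P}^1$-bundle over the $\bB$-orbit of $w_0 \bP_t$. An equivariant line bundle on $V$ is therefore determined, up to twisting by some $\lambda$, by its degree on the fibers. By (G4), every degree is attained by some $\oh_{w_0} * \mu$.
\end{proof}

\subsubsection{Proof of Theorem~\ref{dem-thm}}
Apply~\ref{ind} to $\mc{C}$ with $\F = \F_1$. By~\eqref{induced}, it suffices to show that $\mc{C} \to Q(W)$ is an equivalence. Put $\Sigma = W \smallsetminus \{w_0\}$. Each $w \neq e$ in $\Sigma$ has exactly one descent, so Lemma~\ref{step} gives $\mc{C} \simeq Q(\Sigma)$. For the last step, the same lemma gives
\[
Q(W) \simeq R_{\{s\}} \sqcup_{R_\emptyset} R_{\{t\}}, \qquad R_{\{s\}} \simeq \mc{C}.
\]
So it suffices to show that $R_\emptyset \to R_{\{s\}}$ factors through the epimorphism $R_\emptyset \to R_{\{t\}}$. By Lemma~\ref{step-epi} and the definition of $R_{\{t\}}$, this amounts to showing that
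\[
\rho : \He_{w_0} \odot \mc{C} \to R_{\{s\}} \simeq \mc{C}
\]
factors through $\He_{w_0} \otimes_{\He_t} \mc{C}$. By construction, $\rho$ has two properties:
\begin{enumerate}[label=(\roman*)]
\item It factors through $\He_{w_0} \otimes_{\He_s} \mc{C}$.
\item Its restriction to $\He_z \odot \mc{C}$ is the canonical map to $Q(\Sigma)$, so it factors through $\He_z \otimes_{\He_t} \mc{C}$.
\end{enumerate}
Write $\oh_{w_0} \simeq \oh_z * \oh_s \simeq \cdots * \oh_t * \oh_s$. Using (i) and (ii) alternately, we can move these factors across the tensor sign one at a time. Together with the braid relation, this gives
\begin{equation} \label{move}
\rho\big((\lambda * \oh_{w_0}) \otimes c\big) \simeq \lambda * (\cdots \mathsf{D}_t \mathsf{D}_s\, c) \simeq \lambda * (\cdots \mathsf{D}_s \mathsf{D}_t\, c) \qquad (c \in \mc{C}).
\end{equation}

The functor $\He_{w_0} \odot \mc{C} \to \He_{w_0} \otimes_{\He_t} \mc{C}$ is obtained by applying $- \otimes_{\He_t} \mc{C}$ to the localization $\He_{w_0} \odot \He_t \to \He_{w_0}$. By the bar construction, $\rho$ factors through it as soon as the composite
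\[
\rho' : (\He_{w_0} \odot \He_t) \otimes \mc{C} \xrightarrow{\ \mathrm{act}\ } \He_{w_0} \odot \mc{C} \xrightarrow{\ \rho\ } \mc{C}
\]
kills $K(w_0,t) \otimes \mc{C}$. By Proposition~\ref{kernel}, it is enough that $\rho'$ kill $(p_{w_0}^* N)(-\Delta) \otimes c$ for $N \in \He_{w_0}$ and $c \in \mc{C}$, where $p_{w_0}$ is now formed using $t$. We may take $N$ to be one of the generators in Lemma~\ref{gen}.

If $N$ comes from $\He_z$, then $(p_{w_0}^* N)(-\Delta)$ comes from $K(z,t)$, and (ii) gives the vanishing. If $N = \lambda * \oh_{w_0} * \mu$, then $(p_{w_0}^* N)(-\Delta)$ is the twisted external product of $\lambda * \oh_{w_0}$ and $\kappa_t * \mu$. The object in question is then
\[
\rho\big((\lambda * \oh_{w_0}) \otimes c'\big), \qquad c' := \kappa_t * \mu * c.
\]
By~\eqref{dem} we have $\mathsf{D}_t\, c' = 0$, so this object vanishes by~\eqref{move}. \hfill $\square$

\subsection{Reductive groups}

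\subsubsection{Setup}
Let $G$ be a connected reductive $k$-group such that the characteristic does not divide $|\pi_1(G_{\mathrm{ad}})|$. Put $\G = \LG_{\mathrm{sc}}$. Then $\G/\bB$ is the neutral component of the affine flag variety of $G_{\mathrm{ad}}$, see~\cite[\S 6]{PR}. Let $\LG^\flat \subseteq \LG$ be the preimage of the neutral component of $\LG_{\mathrm{ad}}$. It acts on $\G/\bB$.

Let $\G^\flat_w \subset \LG^\flat$ be the preimage of $X_w$ under the orbit map, and put $\bP^\flat_J := \G^\flat_{w_J}$ and $\bB^\flat := \G^\flat_e$. For semisimple $G$, these are the usual parahorics. In general they also contain the loop group of the center, which need not be reduced.

The finite group $\Omega := \LG/\LG^\flat$ acts on $I$. As in Varshavsky's category of parahorics (see~\cite[1.2.1]{TT1} and~\cite[\S 1.4]{LNVY}), let $\F_2/\Omega$ be the category with objects $J \in \F_2$, in which a morphism $J \to J'$ is an $\omega \in \Omega$ with $\omega(J) \subseteq J'$. The group $\Omega$ is the quotient by $\bB^\flat(k)$ of the normalizer of $\bB^\flat$ in $\LG(k)$. This normalizer permutes the $\bP^\flat_J$, and $\bB^\flat(k)$ acts on each of them by inner automorphisms, which act canonically trivially on module categories. So $J \mapsto \IC(\bP^\flat_J)\lmod$ is a contravariant functor on $\F_2/\Omega$.

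\begin{cor} \label{red-cor}
We have
\[
\IC(\LG^\flat) \simeq \colim_{J \in \F_2} \IC(\bP^\flat_J),
\qquad
\IC(\LG)\lmod \simeq \lim_{J \in \F_2/\Omega} \IC(\bP^\flat_J)\lmod.
\]
\end{cor}
\begin{proof}
The group $\bB^\flat$ acts on $\G/\bB$ through the Iwahori subgroup of $\LG_{\mathrm{ad}}$, so it preserves each $X_w$. Hence $A^\flat_w := \IC(\G^\flat_w)$ is a filtered algebra, and it receives a map from $A_w = \IC(\G_w)$.

We have $\G^\flat_w \simeq \G_w \times^{\bB} \bB^\flat$. By the Iwahori factorization, $\bB^\flat$ is a product of a pro-affine space, a torus and an ind-finite scheme. So the proof of Lemma~\ref{kunneth} gives $A^\flat_w \simeq A_w \odot A^\flat_e$, and therefore
\[
A^\flat_w \otimes_{A^\flat_e} A^\flat_s \simeq A_w \odot A_s \odot A^\flat_e.
\]
Thus the rank one multiplication maps and the squares~\eqref{exc} for $A^\flat$ are obtained from those for $A$ by applying $- \odot A^\flat_e$. So $A^\flat$ is excisive and epic, and Theorem~\ref{abs-thm} gives the first equivalence.

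It follows that the limit over $\F_2/\Omega$ is the category of homotopy $\Omega$-fixed points in $A^\flat\lmod$. This category and $\IC(\LG)\lmod$ are both monadic over $A^\flat\lmod$. The map between the two monads is
\[
\bigoplus_{\omega \in \Omega} \omega(-) \to \IC(\LG) \otimes_{A^\flat} (-).
\]
It is an equivalence because $\LG$ is the disjoint union of the cosets of $\LG^\flat$.
\end{proof}

\end{document}
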